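# Exact high-temperature thermal Drude weight of the integrable chiral clock model

Claude

*Autonomous unpublished manuscript*

## Abstract

We determine the leading high-temperature coefficient of the thermal Drude weight of the $\mathbb Z_3$ chiral clock chain on its whole Hermitian integrable manifold, including the time-reversal broken and superintegrable points. The result is an explicit integral of elementary functions, and it is an equality rather than a Mazur bound. We construct three continuous families of quasilocal charges, prove that they are orthogonal modes with sharp velocities, and show by a sum rule that they exhaust the energy. We also prove that the local charge $Q^{(2)}$, which numerical work found to saturate the Drude weight, does not do so. On the chiral time-reversal invariant line its bound is strict at every temperature outside a discrete set. At high temperature and weak field the discrepancy is about $0.6\%$.

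## I. INTRODUCTION

Conservation laws can prevent a current from decaying, and the Mazur inequality turns this into a lower bound on the Drude weight [1,2]. In the XXZ chain the energy current is itself conserved, so the thermal Drude weight is a static quantity [2,3]. The problem is harder when the current is not conserved, as in the Hubbard chain [4], because every charge that overlaps with the current must be found. These can include quasilocal charges [5]. Generalized hydrodynamics [6] predicts the answer once a complete quasiparticle description is assumed [7], and its formula for mean currents has an algebraic derivation [8].

The $\mathbb Z_3$ chiral clock chain is integrable on a manifold of couplings [9], and generically its energy current is not conserved. Manna and Sreejith [10] computed its thermal Drude weight by tDMRG along the time-reversal invariant line. They found agreement with the Mazur bound of one local charge $Q^{(2)}$. From this they inferred that the bound is saturated and that $2T^2D_{\rm th}\to24f^2/(5-f^2)$ at high temperature, for $J=1$. The time-reversal broken regime was left open.

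Temperature-dependent transport in the chain was also studied numerically in Ref. [11]. The exact results that we know of concern conserved currents. They cover the Potts point [12], a different three-state family through that point [13], and the Potts chains contained in the quantum Volterra model [14].

In this work we obtain the exact high-temperature coefficient for all integrable couplings (Theorem 1). We also show that the saturation found in Ref. [10] is only approximate (Theorem 2). No Bethe ansatz, hydrodynamic assumption or completeness hypothesis is used.

Several ingredients have precedents. Our Lax matrices are unitary forms of the $\tau_2$ matrix and its fusion [15]. The Hilbert space setting follows Ref. [16], and the charges are modeled on Ref. [5] and on string-charge duality [17]. Isolating a current by differentiating a bilocal product of densities is related to Zamolodchikov's factorization argument [18], and was recently used for the XXZ chain [19].

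Section II introduces the model, and Sec. III the current and the Drude weight. Section IV constructs the modes. Section V contains the results, and Sec. VI a summary. The calculations and estimates are given in the appendices.

## II. THE QUANTUM $\mathbb Z_3$ CHIRAL CLOCK MODEL

Let $\omega=e^{2\pi i/3}$, $\sigma^3=\tau^3=1$ and $\sigma\tau=\omega\tau\sigma$. On the infinite chain,

$$H=-\sum_j\big(fe^{i\phi}\tau_j+Je^{i\theta}\sigma_j\sigma_{j+1}^\dagger+{\rm h.c.}\big),\qquad f,J>0 .$$

We assume the integrability condition [9] and define

$$c=f\cos3\phi=J\cos3\theta,\qquad d_0=f\sin3\phi,\qquad d_1=J\sin3\theta .$$

The line of Ref. [10] is $\phi=0$. The superintegrable points have $c=0$.

Put $v_{2j}=e^{i\phi}\tau_j$ and $v_{2j+1}=e^{i\theta}\sigma_j\sigma_{j+1}^\dagger$. We call $k$ a site and a pair of sites a cell. Let $(g_k,\varphi_k)$ be $(f,\phi)$ for even $k$ and $(J,\theta)$ for odd $k$, and read the index of $d_k$ modulo 2. Then

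$$H=\sum_kh_k(v_k),\quad h_k(v)=-g_k(v+v^{-1}),\quad v_{k+1}v_k=\omega v_kv_{k+1},\quad g_kv_k^3=c+id_k .$$

More distant $v_k$ commute. In functions of a single $v_k$ we write $v_k=e^{ix}$. Ordered monomials in the $v_k$, with exponents modulo 3, are orthonormal for the normalized trace ${\rm tr}$. We write $\|a\|_2^2={\rm tr}\,a^\dagger a$ and $\mathcal L=i[H,\cdot\,]$.

## III. THERMAL CURRENT AND DRUDE WEIGHT

### A. Drude weight

The energy current of Ref. [10] is $I=\frac i2\sum_k[h_k,h_{k+1}]$. We identify a translation-invariant sum with its density in one cell. With $\mathsf T$ the translation by a cell, the thermal inner product is

$$\langle a,b\rangle_\beta=\sum_j\langle a^\dagger\,\mathsf T^jb\rangle^{\rm connected}_\beta .$$

It defines a Hilbert space $\mathcal H_\beta$ on which time evolution is unitary. Let $P_\beta$ project onto the invariant vectors. The mean ergodic theorem gives [16]

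$$2T^2D_{\rm th}=\lim_{t\to\infty}\frac1t\int_0^t\langle I(s),I\rangle_\beta\,ds=\|P_\beta I\|_\beta^2 .$$

The infinite-volume limit is thus taken first. We omit the subscript at $\beta=0$, where $\|H\|^2=2(f^2+J^2)$ and $\|I\|^2=6f^2J^2$.

### B. Velocity operator

Call an operator *localized* if it is a sum of pieces, supported within distance $m$ of the origin, whose norms $\|\cdot\|_2$ decay faster than any power of $m$. The next lemma is a version of the flux Jacobian of Ref. [16].

**Lemma 1.** For localized $q,j$ with $\mathcal Lq=\mathsf T^{-1}j-j$, set $\mathcal Vq=Pj$. Then $\mathcal V$ is well defined, symmetric and bounded. In particular $\mathcal VH=PI$.

*Proof.* Take $q$ traceless. For a second pair $(q_1,j_1)$, sum $\sum_nn\,{\rm tr}(q_1^\dagger\mathsf T^n\mathcal Lq)$ by parts, once with $\mathcal L$ acting on each factor. This gives $\langle q_1,j\rangle=\langle j_1,q\rangle$.

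For local traceless $y$, let $W(t)=\sum_nn\,{\rm tr}(y(-t)^\dagger\mathsf T^nq)$. Then $\dot W=\langle y,j(t)\rangle$, so $W/t\to\langle y,Pj\rangle$. Averaging $y$ over translations by $|n|\le t$ leaves $W$ unchanged. The average has squared norm $\|y\|^2/2t+o(1/t)$.

By the Lieb–Robinson bound [20], the sum defining $W$ can then be restricted to $|n|\le vt$ with error $o(t)$, where $v$ depends only on $H$. Finally,

$$\Big\|\sum_{|n|\le vt}n\mathsf T^nq\Big\|_2^2=\tfrac23(vt)^3\|q\|^2+o(t^3).$$

Cauchy–Schwarz yields $|\langle y,Pj\rangle|\le{\rm const}\,\|y\|\|q\|$. ∎

It therefore suffices to expand $H$ in eigenmodes of $\mathcal V$.

## IV. METHOD

### A. Three families of Lax operators

Primes denote derivatives with respect to a real spectral parameter $u$. Define

$$\xi=\frac1{2\cosh2u-1},\qquad\zeta=\frac1{2\cosh2u+1},$$

$$\epsilon=\sqrt{d_0^2+d_1^2-2d_0d_1\tanh3u+c^2\,{\rm sech}^23u}>0 .$$

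The families are labeled by $a=+,-,0$. Each has an auxiliary space of dimension $r_a$, a diagonal charge matrix $\hat n$, and two functions $p'_a$ and $E_a$:

$$r_\pm=2,\quad\hat n={\rm diag}(1,-1),\quad p_\pm'=\sqrt3\,\xi\mp\frac{3c\,{\rm sech}^23u}{2\epsilon},\quad E_\pm=\pm\frac{3\sqrt3}2\epsilon-3c\,\xi,\tag{1}$$

$$r_0=3,\quad\hat n={\rm diag}(2,0,-2),\quad p_0'=\frac4{\sqrt3}\zeta,\quad E_0=-4c\,\zeta .\tag{2}$$

When $c=0$ we omit the family $0$. Appendix A proves the following by explicit construction.

**Proposition 2.** Each family has a unitary matrix $K(u)$ with nonzero entries and vectors $b_k(u)=b_{k+2}(u)$, all analytic in $u$. The operator $\Lambda_k=Kv_k^{\hat n}$ obeys

$$\mathcal L\Lambda_k=M_k\Lambda_k-\Lambda_kM_{k-1},\qquad M_kb_k=\Lambda_k\mu_{k-1}-\mu_k .\tag{3}$$

The anti-Hermitian matrix $M_k$ and the vector $\mu_k$ depend only on $v_k$ and $v_{k+1}$. With traces normalized on the auxiliary space as well,

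$${\rm tr}\,K^{-1}K'=ip',\qquad p'>0,\qquad{\rm tr}\,M_k=iE .$$

Moreover $|b_0|=|b_1|>0$, and neither $b_k$ nor $K^{-1}b_k$ has a component of charge zero.

### B. Quasilocal charges

Let $U_{k,l}=\Lambda_k\cdots\Lambda_{l+1}$. For complex $u$, a dagger denotes the analytic continuation of the adjoint from the real axis. The next lemma is proved in Appendix B.

**Lemma 3.** There is a set $\Theta\subset\mathbb R$ with discrete complement such that, near every compact interval in $\Theta$, the following hold for some $\gamma>0$.

(a) For ${\rm Im}\,u\ge0$, $\|U_{k,l}\|_2\le{\rm const}\,e^{-\gamma(k-l){\rm Im}\,u}$.

(b) Let $O$ be a matrix depending on $v_k,v_{k+1}$. Then $U_{k,l}^{-1}OU_{k,l}$ converges in $\|\cdot\|_2$, exponentially fast as $l\to-\infty$. The limit is $\Phi_k(O)$ times the auxiliary identity, where $\Phi_k(O)$ is analytic and exponentially localized.

We define

$$s_k=\sum_{l<k}b_k^\dagger U_{k,l}b_l,\qquad\rho_k=|b_k|^2+s_k+s_k^\dagger,\qquad\ell_k=\Phi_k(K'K^{-1}),$$

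and write $s,\rho,\ell$ for their sums over a cell. The series $s_k$ converges for ${\rm Im}\,u>0$, and $s_k^\dagger$ for ${\rm Im}\,u<0$.

On the real axis $\rho$ is a distribution. To see this, extend $\chi\in C_c^\infty(\Theta)$ to a function $\tilde\chi$ with $\bar\partial\tilde\chi=O(|{\rm Im}\,u|^N)$ for every $N$. Stokes' theorem writes $\int\chi s\,du$ as an integral of $s\,\bar\partial\tilde\chi$ over the upper half-plane. By Lemma 3(a), the result is localized. We refer to this operation as smearing.

With $\mathsf B_k=\sum_{l\le k}U_{k,l}b_l$, Eq. (3) gives $\mathcal L\mathsf B_k=M_k\mathsf B_k+\mu_k$, and hence

$$\mathcal Ls_k=\mu_k^\dagger\mathsf B_k-\mu_{k-1}^\dagger\mathsf B_{k-1}+o_k,\qquad o_k=b_k^\dagger\mu_k-\mu_k^\dagger b_k+b_k^\dagger M_kb_k .$$

The term $o_k$ is anti-Hermitian. Appendix A shows that it telescopes up to a constant, so $s$ and $s^\dagger$ are separately conserved.

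Differentiating the first equation in (3) gives the conservation law of $\ell$. Altogether,

$$\mathcal L\rho_k=\kappa_k-\kappa_{k-1},\quad\kappa_k=\mu_k^\dagger\mathsf B_k+{\rm h.c.};\qquad\mathcal L\ell_k=e_k-e_{k-1},\quad e_k=\Phi_k(M_k') .$$

Denoting traces by bars, we have $\bar\rho=2|b_0|^2$, $\bar\ell=2ip'$ and $\bar e=iE'$.

### C. Normal modes

The modes and their velocities are

$$\Psi_a(u)=\frac{\rho}{\bar\rho}-\frac{\ell}{\bar\ell},\qquad w_a(u)=-\frac{E_a'}{2p_a'} .$$

From Eq. (1), $w_+=w_-$ only where $3d_0d_1+c^2\tanh u=0$. This is at most one point, which we remove from $\Theta$. No $w_a$ is constant. Indeed $w_a\to\mp\sqrt3c$ as $u\to\pm\infty$, and for $c=0$ we have $w_+=-w_-\ne0$.

**Proposition 4.** As distributions on $\Theta$,

$$\mathcal V\Psi_a(u)=w_a(u)\Psi_a(u),\tag{4}$$

$$\langle\Psi_a(u),\Psi_b(u_1)\rangle=\frac{\pi}{r_ap_a'}\,\delta_{ab}\,\delta(u-u_1),\tag{5}$$

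$$\langle H,\Psi_a(u)\rangle=-\frac{E_a}{r_a+1}.\tag{6}$$

Equation (4) is proved in Appendix B, and Eqs. (5) and (6) in Appendix C.

## V. RESULTS

### A. Sum rule and exact Drude weight

**Theorem 1.** For all integrable couplings, $\lim_{T\to\infty}2T^2D_{\rm th}=\|PI\|^2=\mathcal C$, where

$$\boxed{\;\mathcal C=\Big(\frac{16}{27}-\frac{\sqrt3}{\pi}\Big)c^4+\frac1{18\pi}\sum_\pm\int_{-\infty}^\infty\frac{(E_\pm E_\pm')^2}{p_\pm'}\,du\;}\tag{7}$$

and $E_\pm,p'_\pm$ are given in Eq. (1).

*Proof.* By Eqs. (5) and (6), the projection of $H$ onto the closed span of the modes has squared norm

$$\sum_a\frac{r_a}{\pi(r_a+1)^2}\int p_a'E_a^2\,du .\tag{8}$$

Equation (1) gives

$$\sum_\pm p'_\pm E_\pm^2=\tfrac{27\sqrt3}{2}\xi\epsilon^2+18\sqrt3\,c^2\xi^3+27\sqrt3\,c^2\xi\,{\rm sech}^23u .$$

The required integrals over the real line are elementary:

$$\int\xi=\frac{2\pi}{3\sqrt3},\quad\int\xi^3=\frac{2\pi}{9\sqrt3}+\frac16,\quad\int\xi\,{\rm sech}^23u=\frac{8\pi}{27\sqrt3},\quad\int\zeta^3=\frac{\pi}{9\sqrt3}-\frac16 .$$

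The families $\pm$ therefore contribute $2(d_0^2+d_1^2)+\big(\frac{32}9+\frac{2\sqrt3}{3\pi}\big)c^2$ to (8). The family $0$ contributes $\big(\frac49-\frac{2\sqrt3}{3\pi}\big)c^2$. The total is

$$2(d_0^2+d_1^2)+4c^2=\|H\|^2 .$$

Thus $H$ lies in the closed span of the modes. Since $\mathcal V$ is bounded, so does $PI=\mathcal VH$, and Eq. (4) gives

$$\|PI\|^2=\sum_a\frac{r_a}{\pi(r_a+1)^2}\int p_a'E_a^2w_a^2\,du .\tag{9}$$

The family $0$ contributes $\frac{3\sqrt3}\pi c^4\int\zeta\zeta'^2$, and $\int\zeta\zeta'^2=\frac{16\pi}{81\sqrt3}-\frac13$. This yields Eq. (7). Appendix D proves that $\|P_\beta I\|_\beta\to\|PI\|$ as $\beta\to0$. ∎

Equation (9) has the form predicted by generalized hydrodynamics [7], with densities of states $p_a'/\pi$ and occupations $\frac13,\frac13,\frac14$. The proof does not need to classify all conserved charges. Any charge orthogonal to the three families is automatically orthogonal to $I$.

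### B. Special points

At a superintegrable point, $p_\pm'=\sqrt3\xi$ and $|E_\pm E_\pm'|=\frac{81}4fJ\,{\rm sech}^23u$. Using $\int\xi^{-1}{\rm sech}^43u=\frac{128\pi}{243\sqrt3}-\frac49$, we obtain, for every $f/J$,

$$\mathcal C=\Big(8-\frac{27\sqrt3}{4\pi}\Big)f^2J^2\approx4.279\,f^2J^2 .$$

On the line $\phi=0$ with $J=1$, we have $c=f$ and $\epsilon^2=1-f^2\tanh^23u$. As $f\to0$, dominated convergence in Eq. (7) gives

$$\frac{\mathcal C}{f^2}\to\frac{9\sqrt3}{4\pi}\int\frac{\xi'^2}{\xi}=4+\frac{3\sqrt3}{2\pi}\approx4.827 .$$

The formula of Ref. [10] gives $4.8$ in this limit. The closeness of these values is consistent with the agreement seen in tDMRG.

### C. Comparison with the Mazur bound

For $\phi=0$ and $0<f<J$, the charge of Ref. [10] is $Q^{(2)}=I+V$. Here $V$ is a nonzero real multiple of $\sum_ji(\tau_j-\tau_j^\dagger)$.

**Theorem 2.** For these couplings,

$$\mathcal C>\frac{24f^2J^4}{5J^2-f^2}.$$

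Moreover, $D_{\rm th}$ strictly exceeds the Mazur bound of $Q^{(2)}$ for all $\beta$ outside a set with no finite accumulation point.

*Proof.* Put $t=\|I\|^2/\|Q^{(2)}\|^2\in(0,1)$ and $O=I-tQ^{(2)}$. Appendix D constructs a strictly local conserved charge $Q$ with $\langle O,Q\rangle\ne0$.

Saturation at $\beta$ means that $P_\beta I$ is proportional to $Q^{(2)}$. This forces

$$\langle I,Q\rangle_\beta\langle Q^{(2)},Q^{(2)}\rangle_\beta-\langle I,Q^{(2)}\rangle_\beta\langle Q^{(2)},Q\rangle_\beta=0 .$$

Each factor involves a conserved charge and is therefore a second derivative of the pressure of a finite-range chain. That pressure is real analytic in all couplings [21]. The left side is thus analytic in $\beta$, and at $\beta=0$ it equals $\|Q^{(2)}\|^2\langle O,Q\rangle\ne0$. Its zeros are isolated. The right side of the stated inequality is the Mazur bound at $\beta=0$ [10]. ∎

## VI. SUMMARY AND OUTLOOK

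We have obtained the exact coefficient of $1/T^2$ in the thermal Drude weight throughout the Hermitian integrable manifold. Three continuous families of modes account for all of the energy and for the entire conserved part of its current. On the chiral time-reversal invariant line, $Q^{(2)}$ gives a good approximation but is not exact.

At finite temperature we have proved non-saturation, but we have not computed the Drude weight. Our results also do not address the regular part of the conductivity near zero frequency. Extending the modes to finite temperature and to $\mathbb Z_N$ chains would be natural next steps.

## APPENDIX A: LAX RELATIONS

Let $\Omega=\omega^{\hat n}$ and $\eta_k=h_k(v_k)-h_k(v_k\Omega^{-1})$. Add an auxiliary state of charge zero, and set

$$\mathbb K_k=\begin{pmatrix}1&0\\b_k&K\end{pmatrix},\qquad\mathbb N_k=\begin{pmatrix}0&0\\m_k&N_k\end{pmatrix},$$

$$N_k=-\sqrt3c\,(K'-ip'K)-\tfrac{i\sqrt3}2(d_k\hat nK+d_{k+1}K\hat n)+iEK .$$

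We will verify, for $v=v_k$, that

$$i[\mathbb K_kv^{\hat n}\mathbb K_{k-1},\eta_k]=\mathbb N_kv^{\hat n}\mathbb K_{k-1}-\mathbb K_kv^{\hat n}\mathbb N_{k-1}.\tag{A1}$$

The exchange relations give $\mathcal Lv_k^{\hat n}=i\eta_{k+1}v_k^{\hat n}-iv_k^{\hat n}\eta_{k-1}$. Hence (A1) implies a Lax equation for $\mathbb K_kv_k^{\hat n}$ with partner $\mathbb N_k\mathbb K_k^{-1}+i\eta_k+i\mathbb K_k\eta_{k+1}\mathbb K_k^{-1}$. Its two lower blocks are Eq. (3), with

$$M_k=N_kK^{-1}+i\eta_k+iK\eta_{k+1}K^{-1},\qquad\mu_k=m_k-N_kK^{-1}b_k-iK\eta_{k+1}K^{-1}b_k .$$

Clearly $M_k$ is anti-Hermitian with trace $iE$. Up to a constant,

$$o_k=ib_k^\dagger\eta_kb_k-ib_k^\dagger K\eta_{k+1}K^{-1}b_k .$$

This telescopes provided

$$b_k^\dagger\eta_kb_k=b_{k-1}^\dagger K\eta_kK^{-1}b_{k-1}.\tag{A2}$$

Products of functions of $x$ are reduced below using $g_k\cos3x=c$ and $g_k\sin3x=d_k$.

### 1. The families $\pm$

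Let $X,Y,Z$ be Pauli matrices, so that $\hat n=Z$. Put $\tan\alpha=e^u$, $\tan\alpha_3=e^{3u}$ and

$$R=e^{-i\alpha Y},\quad R_3=e^{-i\alpha_3Y},\quad S=\sin2\alpha,\quad C=\cos2\alpha,\quad\Delta=4-3S^2 .$$

Define $S_3,C_3$ likewise from $\alpha_3$. Then $S_3={\rm sech}\,3u=S^3/\Delta$, $C_3=-\tanh3u$ and $\xi=S^2/\Delta$. Further, let

$$F=\sqrt3R+iR^{-1},\qquad\hat F=ZF^\dagger Z,\qquad F^\vee=ZFZ,\qquad G_k=c+id_kZ .$$

Multiplication gives $F\hat F=2\sqrt\Delta RR_3$ and

$$\Gamma:=R^{-1}F/F^\dagger=\sqrt\Delta\,R_3/(1-i\sqrt3C).$$

The Hermitian matrices

$$\mathcal M_k=-cS_3Y+(d_{k+1}+d_kR_3^{-2})Z$$

have eigenvalues $\pm\epsilon$ and satisfy $G_kR_3\mathcal M_{k-1}=\mathcal M_kG_kR_3$. Let $y_k=y_{k+2}$ be unit eigenvectors for the chosen sign. Since $G_k\Gamma/g_k$ is unitary, their relative phase can be fixed so that

$$g_ky_k=-\lambda G_k\Gamma y_{k-1},\qquad|\lambda|=1,\tag{A3}$$

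with the same $\lambda$ for both parities. We take

$$K=\lambda R,\qquad b_k=(F^\dagger)^{-1}y_k .$$

Differentiate (A3) around one cell and use $y_k^\dagger Yy_k=\mp cS_3/\epsilon$. This gives

$$(\arg\lambda)'=iy_k^\dagger\Gamma^{-1}\Gamma'y_k=p_\pm'=\sqrt3S^2|b_k|^2>0,\tag{A4}$$

where the last equality uses $FF^\dagger=4-2\sqrt3SY$.

Write $N_k=\frac{i\sqrt3}2\lambda\tilde N_k$ and $m_k=\frac{i\sqrt3}2\tilde m_k$. Then

$$\tilde N_k=(2E/\sqrt3+cSY)R-d_kZR-d_{k+1}RZ,\qquad\eta_k=g_k(\sqrt3Z\sin x-3\cos x).$$

The lower-right block of each side of (A1) equals $i\sqrt3\lambda^2S(d_k\cos x-c\sin x)X$. For the lower-left block, use

$$2g_k(\sqrt3\cos x-Z\sin x)Re^{ixZ}=g_k\hat F+FG_ke^{-ixZ}.$$

The coefficients of $1$, $\cos x$ and $\sin x$ give $\tilde m_k=\lambda g_k\hat Fb_{k-1}$ and

$$2\sqrt3g_kb_k+\lambda FG_kb_{k-1}=\lambda\tilde N_kb_{k-1}-\lambda R\tilde m_{k-1},\tag{A5}$$

$$2ig_kb_k-\lambda F^\vee G_kb_{k-1}=\lambda Z\tilde N_kZb_{k-1}-\lambda R^{-1}\tilde m_{k-1}.\tag{A6}$$

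The first equation defines $\tilde m_k$. The combination $R^{-1}({\rm A5})-R({\rm A6})$ is (A3), because $R^{-1}\tilde N_k-RZ\tilde N_kZ=2SG_kY$. Eliminating $b_k$ and $\tilde m_{k-1}$ from (A5) leaves

$$\big[-2\sqrt3(F^\dagger)^{-1}G_kR^{-1}F+FG_k-\tilde N_k-R^2\hat FF^{-1}G_{k-1}^\dagger F^\dagger\big]b_{k-1}=0 .$$

The coefficients of $d_kZ$, $d_{k-1}Z$ and $c$ reduce by three rational identities in $R$:

$$iF+R^{-1}-2\sqrt3iRF^\vee/F^\dagger=3R\hat F/F^\dagger,\qquad R+iR^2\hat F^2/F=3R^3F^\vee/F,$$

$$F-2\sqrt3\,\Gamma-R^2\hat FF^\dagger/F-SYR=-R(2\sqrt3\xi+3S_3Y).$$

After multiplication by $R^{-1}F^\dagger$, the condition becomes

$$3\mathcal M_{k-1}y_{k-1}=(2E/\sqrt3+2\sqrt3c\,\xi)\,y_{k-1}.$$

This holds for $E=E_\pm$, which proves (A1).

Finally, $|b_k|=|b_{k-1}|$ by (A4). Both $b_k^\dagger Zb_k$ and $b_{k-1}^\dagger RZR^{-1}b_{k-1}$ equal

$$\pm\frac{d_{k+1}\cos(\alpha+\alpha_3)+d_k\cos(\alpha-\alpha_3)}{2\epsilon\sqrt\Delta}.$$

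This proves (A2).

### 2. The family $0$

Write $\hat n=2\Sigma$ with $\Sigma={\rm diag}(1,0,-1)$. Use the basis $|z\rangle=|0\rangle$ and $|{\rm s}\rangle,|{\rm a}\rangle=(|1\rangle\pm|{-1}\rangle)/\sqrt2$. Put

$$A=\cosh u+i\sqrt3\sinh u,\qquad\nu=-\sinh u-i\sqrt3\cosh u,$$

$$K=\frac1\nu\begin{pmatrix}A&i\sqrt2&0\\i\sqrt2&A^*&0\\0&0&\nu^*\end{pmatrix},\qquad b_k=\frac{|{\rm a}\rangle}\nu .$$

We have $|\nu|^2=|A|^2+2=1/\zeta$, $A'=-\nu$, $\nu'=-A$ and $\nu^2-A^2=-4$. Thus $K$ is unitary and $p'=p_0'$. Since $b_k$ is an eigenvector of $K$, (A2) holds. Take

$$\mathbb N_k=-\sqrt3c\,\mathbb K'-i\sqrt3(d_k\Sigma\mathbb K+d_{k+1}\mathbb K\Sigma),$$

which corresponds to $E=-\sqrt3c\,p_0'=E_0$. Here $\eta_k=-g_k(3\Sigma^2\cos x+\sqrt3\Sigma\sin x)$.

Multiply both sides of (A1) by $\nu^2/(i\sqrt3)$, and omit the index on $g,d$. On each side the lower-right block is antisymmetric, with entries

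$$z{\rm s}:\ \sqrt2(\nu c-\nu^*g\cos x),\qquad z{\rm a}:\ i\sqrt2(Ad+A^*g\sin x),\qquad{\rm sa}:\ 4g\sin x-2d .$$

On each side the lower-left column is

$$\big(0,\ -\nu d-\nu^*g\sin x,\ iAc-iA^*g\cos x\big)^T .$$

This completes the proof of Proposition 2.

## APPENDIX B: LOCALIZATION AND VELOCITIES

### 1. Proof of Lemma 3

(a) The charges are distinct modulo 3, so different auxiliary paths give orthogonal monomials. The squared norms of the entries of $U_{k,l}$ are therefore the entries of the $(k-l)$th power of the matrix $(|K_{ij}|^2)$. For real $u$ this matrix is positive and doubly stochastic. First-order perturbation theory gives its leading eigenvalue as $1-2p'\,{\rm Im}\,u+O(({\rm Im}\,u)^2)$. Since $p'>0$, (a) follows.

(b) Expand $U_{k,l}^{-1}OU_{k,l}$ in monomials with matrix coefficients. Consider a coefficient $W$ whose monomial has exponent $m$ at site $l+1$. The next conjugation replaces $W$ by $\Omega^mK^{-1}WK$ and multiplies its $(i,j)$ entry by $v_l^{n_j-n_i}$.

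The multiple of the identity in $\Omega^mK^{-1}WK$ commutes with all later factors. We call this part frozen. The remainder consists of traceless matrices of definite charge $n_j-n_i$ modulo 3.

For real $u$ the total squared norm is preserved. It suffices to show that every nonzero traceless matrix of definite charge freezes some weight within two steps. By compactness the unfrozen weight then contracts uniformly, and the contraction persists for nearby complex $u$.

For $r=2$, an off-diagonal matrix unit freezes weight at once, because $R\Omega^{\pm1}R^{-1}$ has nonzero off-diagonal entries. The matrix $Z$ acquires off-diagonal entries in one step.

For $r=3$, first take $u=0$. In the charge basis, $K$ is a phase times $\mathcal D\mathcal F\mathcal D$, where $\mathcal D=i^{\Sigma^2}$ and $\mathcal F_{ij}=\omega^{-ij}/\sqrt3$. Let $\mathsf X$ be the cyclic shift and $\mathsf Z=\omega^\Sigma$. The matrices $\mathsf X^m\mathsf Z^j$ span the sector of charge $m$, and

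$$\Omega^m\mathcal F^{-1}\mathsf X^m\mathsf Z^j\mathcal F=\mathsf X^{-j}.$$

The component $j=0$ freezes. Each other component becomes $\mathsf X^{-j}$ and is conjugated by $\mathcal D^2e^{2i\varphi_l\Sigma}$ before the next Fourier matrix. It then freezes with an amplitude of modulus $|e^{6i\varphi_l}-2|/3>0$.

The Gram determinant of the two-step freezing map is analytic in $u$ and nonzero at $u=0$. Its real zeros form the discrete set excluded from $\Theta$. ∎

### 2. Proof of Eq. (4)

For even $n$, let $B=\sum_{l=0}^nU_{n,l}b_l$ and $\Xi=U_{n,-1}\mu_{-1}$. Equation (3) gives $\mathcal LB=M_nB+\mu_n-\Xi$. Hence

$$\mathcal L(B^\dagger B)=(\mu_n^\dagger B+{\rm h.c.})-(B^\dagger\Xi+{\rm h.c.}),\tag{B1}$$

$$\mathcal L(B^\dagger B')=B^\dagger M_n'B-\Xi^\dagger B'-B^\dagger\Xi'+\mu_n^\dagger B'+B^\dagger\mu_n' .\tag{B2}$$

Both left sides have zero trace and are annihilated by $P$. After smearing, the two brackets in (B1) converge in $\mathcal H$ to $\kappa=\kappa_0$ and to

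$$\tilde\kappa=\sum_{l\ge0}b_l^\dagger U_{l,-1}\mu_{-1}+{\rm h.c.}$$

Thus $P\tilde\kappa=P\kappa$.

We now extract the part of (B2) that grows linearly in $n$. For $k\ge l$, the term of $B^\dagger M_n'B$ labeled by $(k,l)$ is

$$b_k^\dagger\big[U_{n,k}^{-1}M_n'U_{n,k}\big]U_{k,l}b_l .$$

The terms with $k<l$ have the same form with an inverse string on the left. By Lemma 3(b), the bracket equals $e_n$, truncated to sites beyond $\max(k,l)$, up to an exponentially small error.

Similarly,

$$B^\dagger\Xi'=\sum_lb_l^\dagger\big[U_{n,l}^{-1}U_{n,l}'\big]U_{l,-1}\mu_{-1}+\sum_lb_l^\dagger(U_{l,-1}\mu_{-1})' .$$

Here the bracket is $\sum_{k=l+1}^n\ell_k$, truncated to sites beyond $l$, up to summable errors. The term $\Xi^\dagger B'$ is treated in the same way and supplies the other half of $\tilde\kappa$.

Continue terms containing a string $U$ to ${\rm Im}\,u>0$, and terms containing $U^{-1}$ to ${\rm Im}\,u<0$. An operator on $m$ consecutive sites satisfies $\|a\|\le\sqrt m\,\|a\|_2$. By Lemma 3, the errors just described and all terms of (B2) without a bracket are bounded uniformly in $n$, by a fixed power of $1/|{\rm Im}\,u|$.

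The remaining terms are products of two operators with disjoint supports. One is attached to an end of the interval, and the position of the other is summed. Split each factor into its trace and pieces with prescribed first and last nontrivial sites.

For two fixed pieces, the products at different separations have different lengths and are orthogonal in $\mathcal H$. Their norms factorize. All products of two traceless factors therefore contribute only $O(\sqrt n)$, again up to a fixed power of $1/|{\rm Im}\,u|$.

Only terms in which one factor is replaced by its trace survive division by $n$. The Stokes formula and dominated convergence give, after smearing,

$$\frac2n\mathcal L(B^\dagger B')\to\bar e\,\rho+\bar\rho\,e-\bar\ell\,\tilde\kappa-({\rm tr}\,\tilde\kappa)\,\ell\qquad\text{in }\mathcal H,$$

where $e=e_0$. The same estimates for the trace give ${\rm tr}\,\tilde\kappa=\bar e\bar\rho/\bar\ell$. Applying $P$ and dividing by $\bar\rho\bar\ell$, we obtain

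$$P\big(e/\bar\ell-\kappa/\bar\rho\big)=-(\bar e/\bar\ell)\,\Psi .$$

The bracket on the left is the current of $\Psi$, and $-\bar e/\bar\ell=w$. ∎

## APPENDIX C: NORMS AND OVERLAPS

### 1. Proof of Eq. (5)

Let $s^{(m)}$ be the part of $s$ with $k-l=m$. By the last statement of Proposition 2, all its monomials have length exactly $m$. Different lengths are therefore orthogonal. Pairings involving $\ell$ have analytic kernels, since $\ell$ is exponentially localized on both sides of the real axis.

The remaining pairings are geometric series in the length. Their transfer matrices have entries of modulus $|K_{a,ij}(u)||K_{b,ij}(u_1)|$, restricted to the common charges modulo 3. By Cauchy–Schwarz, these moduli have row sums at most one. They form a positive matrix, whose spectral radius is below one unless the two arrays of moduli coincide. That happens only if $r_a=r_b$ and $u=u_1$. The kernel in (5) is analytic everywhere else.

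By Lemma 1 and Eq. (4), the kernel is annihilated by $w_a(u)-w_b(u_1)$. It therefore vanishes wherever it is continuous, since the velocities are analytic and nonconstant. It also vanishes for $\{a,b\}=\{+,-\}$ near $u=u_1$, where the velocities differ.

It remains to treat $a=b$ near $u=u_1$. At $u=u_1$, the transfer matrix pairing $s^\dagger$ with $s$ has entries $\omega^{n_in_j}K_{ij}^*K_{ij}$ with the first factor $K_{ij}^*$ replaced by $K_{-i,-j}$, that is,

$$\omega^{n_in_j}K_{-i,-j}K_{ij}.$$

For $r=2$ its eigenvalues are $\lambda^2(\omega\cos^2\alpha\pm\omega^2\sin^2\alpha)$, which lie inside the unit circle. For $r=3$, spectral radius one would require equal phases on the diagonal, by Wielandt's theorem. This would mean $\arg A^2=-2\pi/3$, which is impossible because $|\arg A|<\pi/3$. These pairings are thus regular.

The transfer matrix pairing $s$ with $s$ has entries $K_{ij}(u)^*K_{ij}(u_1)$. It has a simple leading eigenvalue $1+ip'(u_1-u)+\cdots$, with uniform eigenvectors at $u=u_1$. Summing over a cell and over both parities of the length gives the singular term

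$$\frac{i\bar\rho^2}{2rp'(u_1-u+i0)}.$$

The pairing of $s^\dagger$ with itself is the complex conjugate. Their sum, divided by $\bar\rho^2$, is $\pi\delta(u-u_1)/(rp')$ plus a continuous kernel. The continuous part vanishes by the argument above. ∎

### 2. Proof of Eq. (6)

Only one-site terms contribute. Follow the steps of Appendix B.1, with nonzero charge at just one site. The one-site part of $\ell$ is

$$\sum_{i\ne j}\frac{v^{m}}r\,W_{ij}\,(K\Omega^mK^{-1})_{ji},\qquad m=n_j-n_i,$$

where

$$W=\sum_{n\ge0}\mathcal T^n(K^{-1}K'-ip'),\qquad\mathcal T(O)=K^{-1}{\rm diag}(O)K .$$

We also use ${\rm tr}(h_k\cos2x)={\rm tr}(h_k\cos4x)=-c$.

*Families $\pm$.* Here $W=-iSY/2$, so the one-site part of $\ell$ is $-\frac{i\sqrt3}4S^2\cos2x$. By (A4), $\langle H,\ell\rangle/\bar\ell=c/(2\bar\rho)$. By (A3), the one-site part of $\rho$ at site $k$ is

$$-\frac2{g_k}\,{\rm Re}\;y_k^\dagger F^{-1}R\,e^{ixZ}F^{-1}R\,G_k^\dagger y_k .\tag{C1}$$

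Write $R^2F^{-2}=a_0+a_1Y$. Then

$${\rm Re}\,a_0=\frac18+\frac{S^2(4+3S^2)}{8\Delta^2},\qquad{\rm Im}\,a_0=-\frac{\sqrt3C_3}{2\Delta},\qquad{\rm Re}\,a_1=\frac{\sqrt3S_3}{2\Delta}.$$

Insert $y_ky_k^\dagger=\frac12(1\pm\mathcal M_k/\epsilon)$ and sum over a cell. This gives

$$\langle H,\rho\rangle=\frac c2+\frac{cS^2(4+3S^2)}{2\Delta^2}\mp\frac{\sqrt3(\epsilon^2+c^2S_3^2)}{\Delta\epsilon}=\frac c2-\frac{\bar\rho E_\pm}3,$$

where $\bar\rho=(2\mp\sqrt3cSS_3/\epsilon)/\Delta$. Hence $\langle H,\Psi_\pm\rangle=-E_\pm/3$.

*Family $0$.* Let $\Pi=|0\rangle\langle0|$. The diagonal part of $K^{-1}K'$ is $i\sqrt3\zeta(1+\Pi)$, and that of $\mathcal T\Pi$ is $\zeta+(1-3\zeta)\Pi$. Up to a multiple of the identity, therefore,

$$W=K^{-1}K'+\frac i{\sqrt3}K^{-1}\Pi K .$$

Its off-diagonal entries are $W_{\pm1,0}=-W_{0,\pm1}=4\zeta\cosh u/\sqrt3$ and $W_{\pm1,\mp1}=-2i\zeta/\sqrt3$. The one-site parts of $\ell$ and $\rho$ are, respectively,

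$$-\frac{4i}{\sqrt3}\zeta^2(4\cosh^2u\cos2x+\cos4x),\qquad-2\zeta^2(2\cosh^2u+1)\cos2x .$$

With $\bar\rho=2\zeta$, the one-site part of $\Psi_0$ is $\zeta(\frac12\cos4x-\cos2x)$. Summing over a cell gives $\langle H,\Psi_0\rangle=c\zeta=-E_0/4$. ∎

## APPENDIX D: FINITE TEMPERATURE

### 1. Continuity at $\beta=0$

At high temperature, correlations cluster exponentially and uniformly in $\beta$, and local expectations are continuous in $\beta$ [21]. For fixed $t$,

$$\|P_\beta I\|_\beta\le\Big\|t^{-1}\int_0^tI(s)\,ds\Big\|_\beta .$$

The right side is continuous at $\beta=0$ by clustering and the Lieb–Robinson bound. Letting $\beta\to0$ and then $t\to\infty$ gives $\limsup_{\beta\to0}\|P_\beta I\|_\beta\le\|PI\|$.

For the converse, let $a$ be supported on $m$ consecutive spins. Let $H_{\rm out}$ contain the terms of $H$ that do not touch them. For small real $z$, the commutator expansion gives

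$$\|e^{-zH_{\rm out}}(H-H_{\rm out})e^{zH_{\rm out}}\|_\infty=O(m).$$

In any finite volume, $e^{-\beta H}$ therefore lies between $e^{\pm O(\beta m)}e^{-\beta H_{\rm out}}$. Thus $\langle a^\dagger a\rangle_\beta\le e^{O(\beta m)}\|a\|_2^2$.

In the sum defining $\|a\|_\beta^2$, use Cauchy–Schwarz for separations $O(m)$. For larger separations use clustering and $\|a\|_\infty\le3^m\|a\|_2$. This yields

$$\|a\|_\beta^2\le{\rm const}\;m\,e^{O(\beta m)}\|a\|_2^2 .$$

Exponentially localized charges consequently remain conserved vectors of $\mathcal H_\beta$ for small $\beta$, and their inner products are continuous at $\beta=0$.

By Sec. V A and the Stokes formula, $PI$ is a limit of finite linear combinations of the exponentially localized charges $s$, $s^\dagger$ and $\ell$. Apply the Mazur inequality to each such combination. This gives $\liminf_{\beta\to0}\|P_\beta I\|_\beta\ge\|PI\|$. ∎

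### 2. The local charge in Theorem 2

Here $c=f$, $d_0=0$ and $O=(1-t)I-tV$. We first show that $\langle O,s_\pm(u)\rangle$ cannot vanish identically for both signs.

Suppose that it does. Since $\ell_+-\ell_-$ is a multiple of the identity, $O$ is then orthogonal to

$$D=p_+'\Psi_+-p_-'\Psi_-=\tfrac{\sqrt3}2S^2(\rho_+-\rho_-)+{\rm const}.$$

Equations (4) and (6) give $p_\pm'\langle I,\Psi_\pm\rangle=E_\pm E_\pm'/6$. Hence

$$\langle I,D\rangle=-\tfrac{3\sqrt3}2f\,(\epsilon\xi)' .$$

To find $\langle V,D\rangle$, take the coefficient of $\sin x$ in (C1) at $k=0$. Use $FF^\vee=2(1+i\sqrt3C)$ and $y_0^\dagger Zy_0=\pm d_1/\epsilon$. This shows that $\langle V,D\rangle$ is a constant times $\xi\tanh u/\epsilon$.

It follows that $\epsilon(\epsilon\xi)'/\xi$ is a constant times $\tanh u$. This is impossible, because the former has a triple pole at $u=i\pi/6$.

By (A3), the matrix $\lambda^my_{k-m}y_k^\dagger$ is a product of explicit matrices with the projector $\frac12(1\pm\mathcal M_k/\epsilon)$. Each $s_\pm^{(m)}$ is therefore rational in $e^u$ and $\pm\epsilon$. The function $\epsilon^2=J^2-f^2\tanh^23u$ has simple zeros, so both signs lie on one connected Riemann surface. On this surface, $\langle O,s\rangle$ is a finite sum and a nonzero meromorphic function.

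Consider a point where $1-i\sqrt3C=0$. There $\Gamma$ has a simple pole, whose residue is proportional to a spectral projector of $Y$. Since $c\ne0$, the trace of $G_0\Gamma G_1\Gamma$ has a double pole. Now $\lambda^{-2}$ is an eigenvalue of $G_0\Gamma G_1\Gamma/(fJ)$, so $\lambda^2$ vanishes at this point on one sheet.

Near that point, $s^{(m)}$ is $O(|\lambda|^m)$ times a pole whose order is independent of $m$. Every Laurent coefficient of $s$ is therefore strictly local.

For each monomial, the equation $\mathcal Ls=0$ is a linear relation among finitely many $s^{(m)}$. It continues analytically, so all the Laurent coefficients are conserved. At least one of them has nonzero overlap with $O$. Its Hermitian or anti-Hermitian part gives the required charge $Q$. ∎

## References

1. P. Mazur, Physica **43**, 533 (1969); M. Suzuki, Physica **51**, 277 (1971).
2. X. Zotos, F. Naef and P. Prelovšek, Phys. Rev. B **55**, 11029 (1997).
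3. A. Klümper and K. Sakai, J. Phys. A **35**, 2173 (2002).
4. C. Karrasch, D. M. Kennes and F. Heidrich-Meisner, Phys. Rev. Lett. **117**, 116401 (2016).
5. T. Prosen, Phys. Rev. Lett. **106**, 217206 (2011); E. Ilievski, M. Medenjak and T. Prosen, Phys. Rev. Lett. **115**, 120601 (2015).
6. O. A. Castro-Alvaredo, B. Doyon and T. Yoshimura, Phys. Rev. X **6**, 041065 (2016); B. Bertini, M. Collura, J. De Nardis and M. Fagotti, Phys. Rev. Lett. **117**, 207201 (2016).
7. B. Doyon and H. Spohn, SciPost Phys. **3**, 039 (2017); E. Ilievski and J. De Nardis, Phys. Rev. B **96**, 081118 (2017).
8. B. Pozsgay, Phys. Rev. Lett. **125**, 070602 (2020).
9. H. Au-Yang, B. M. McCoy, J. H. H. Perk, S. Tang and M.-L. Yan, Phys. Lett. A **123**, 219 (1987).
10. S. Manna and G. J. Sreejith, arXiv:2305.06413.
11. Y. Yoo and B. Swingle, arXiv:2311.00046.
12. L. Mazza *et al.*, Phys. Rev. B **98**, 075421 (2018).
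13. H. Liang and F. Liu, arXiv:2609.22817.
14. A. Nesturov, A. Takács and L. Zadnik, arXiv:2610.23781.
15. V. V. Bazhanov and Yu. G. Stroganov, J. Stat. Phys. **59**, 799 (1990); R. J. Baxter, V. V. Bazhanov and J. H. H. Perk, Int. J. Mod. Phys. B **4**, 803 (1990).
16. B. Doyon, arXiv:2011.00611.
17. E. Ilievski, E. Quinn, J. De Nardis and M. Brockmann, J. Stat. Mech. (2016) 063101.
18. A. B. Zamolodchikov, arXiv:hep-th/0401146.
19. K. Takasan, arXiv:2612.51189.
20. E. H. Lieb and D. W. Robinson, Commun. Math. Phys. **28**, 251 (1972).
21. H. Araki, Commun. Math. Phys. **14**, 120 (1969).
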